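\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A min-max proof of the eigenvalue asymptotics for a
$\delta$-interaction on a punctured surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent MSC numbers: 35J10, 35P15, 81Q15 \\
KEYWORDS: Schr\"odinger operators, $\delta$-interaction, discrete
spectrum, min-max principle
\vspace{5mm}

\noindent {\small {\bf Abstract.} Let $\Sigma$ be a compact
hypersurface in $\R^n$, $n\ge2$, and let $S_\epsilon\subset\Sigma$ be
measurable sets shrinking to a point. Exner and Yoshitomi found the
leading term by which the eigenvalues of
$-\Delta-\beta\delta(\cdot-\Sigma)$ move when $S_\epsilon$ is removed
from $\Sigma$. We give a short proof of their theorem, multiple
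eigenvalues included, in which the Schwarz inequality places the
perturbed operator between two block-diagonal ones. The surface need
only be Lipschitz. The same proof covers a gap in an infinite planar
curve.}
\end{quote}
\bigskip


\section{Introduction}

An attractive $\delta$-interaction supported by a curve or a surface
is a standard model of a ``leaky'' quantum structure; see \cite{BEKS}
for the construction and \cite{Ex} for a survey. Exner and Yoshitomi
\cite{EY} showed that a small hole in the support raises a simple
eigenvalue, to leading order, by the product of the coupling constant,
the area of the hole, and the squared modulus of the eigenfunction at
the hole. They also obtained the matrix version of this rule for
multiple eigenvalues.

Their proof starts from the convergence of the eigenvalues. It then
estimates a difference of resolvents, improves the estimate by a
compactness argument, integrates it over a contour, and solves a
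generalized eigenvalue problem in the perturbed spectral subspace.
General methods for singular perturbations have been developed since,
see e.g.\ \cite{ALM, BORS}. The recent theory of \cite{BORS}, stated
for purely discrete spectra, assumes the convergence of the
eigenvalues and finds the leading term by means of an auxiliary
minimization problem.

The aim of this note is to show that none of these steps is needed.
The hole adds a \emph{nonnegative} form to the Hamiltonian, so the
Schwarz inequality bounds the coupling between an eigenspace and its
complement by the two diagonal terms. One application of the min-max
principle then gives the convergence, the numbering and the
asymptotics of the eigenvalues together.

The decoupling device is not new. It is used for eigenvalue clusters
near Landau levels by Pushnitski and Rozenblum \cite[Prop.~2.2]{PR},
who attribute it to Iwatsuka and Tamura; see also
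\cite[Prop.~4.1]{RW}. There the perturbation is fixed and the
eigenvalues are compared up to a shift of the index. Here the
perturbation is small, and measuring it against $|H_0-\mu|$, as in
relative perturbation theory \cite{Ve}, keeps the index exact.

We state the theorem in Section~2. Its formulation requires the
eigenfunctions to be continuous on the surface, and we check this
directly, by a short-time heat kernel argument of the kind familiar
for Kato-class potentials \cite{Si}. Section~3 contains the proof of
the theorem, and Section~4 treats the infinite curve. No result of
\cite{EY} is used.


\section{The main result}

Let $\Sigma\subset\R^n$, $n\ge2$, be a compact Lipschitz hypersurface
with $0\in\Sigma$. This includes the $C^r$ surfaces, $r>n/2$, of
\cite{EY}. The surface is covered by finitely many pieces, each of
which lies, after a rotation, in the graph $x_n=f(x')$ of a Lipschitz
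function. On such a piece $dS\le c\,dx'$. Here and below $c$ denotes
positive constants independent of $\epsilon$, and $\|\cdot\|$ is the
norm of $L^2(\R^n)$. We write $|S|$ for the surface measure of
$S\subset\Sigma$.

Put $S_0=\emptyset$, and let the sets $S_\epsilon\subset\Sigma$,
$0<\epsilon<\eta$, satisfy
\begin{description}
\item{(H.1)} each $S_\epsilon$ is measurable with respect to $dS$;
\item{(H.2)} $\sup_{x\in S_\epsilon}|x|=\mathcal{O}(\epsilon)$ as
$\epsilon\to0$.
\end{description}
In particular, $|S_\epsilon|=\mathcal{O}(\epsilon^{n-1})$. For a fixed
$\beta>0$ consider the form
\[
q_\epsilon[u]:=\|\nabla u\|^2-\beta\int_{\Sigma\setminus S_\epsilon}
|u|^2\,dS\,,\qquad u\in H^1(\R^n)\,.
\]

We recall the trace inequalities. For $u\in C_0^\infty(\R^n)$ and
$p\ge2$ we have
$|u(x',f(x'))|^p\le p\int_\R|u|^{p-1}|\partial_nu|\,dx_n$, and hence
$\int_\Sigma|u|^p\,dS\le c\|u\|_{L^{2p-2}}^{p-1}\|\nabla u\|$. The
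case $p=2$ shows that $q_\epsilon$ is well defined, closed and bounded
below, and that
\begin{equation}\label{coerc}
\|u\|_{H^1}^2\le 2q_0[u]+c\|u\|^2 .
\end{equation}
For $p=2n/(n-1)$ the Sobolev embedding $H^1\subset L^{2p-2}$ holds, so
$\|u\|_{L^p(\Sigma)}\le c\|u\|_{H^1}$. By H\"older's inequality,
\begin{equation}\label{small}
\int_{S_\epsilon}|u|^2\,dS\le c\,|S_\epsilon|^{1/n}\|u\|_{H^1}^2\,,
\qquad u\in H^1(\R^n)\,.
\end{equation}

Let $H_\epsilon$ be the self-adjoint operator of $q_\epsilon$. As is
well known, $\sigma_{\rm ess}(H_\epsilon)=[0,\infty)$ \cite{BEKS}. We
denote by $\lambda_1(\epsilon)\le\lambda_2(\epsilon)\le\cdots$ the
min-max values of $q_\epsilon$. Those lying below the essential
spectrum are the eigenvalues of $H_\epsilon$ there, repeated according
to multiplicity \cite[Sec.~XIII.1]{RS}. The last hypothesis, written
as $\beta>\beta^*$ in \cite{EY}, is
\begin{description}
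\item{(H.3)} $\sigma_{\rm disc}(H_0)\ne\emptyset$.
\end{description}
Fix $\mu\in\sigma_{\rm disc}(H_0)$, so that $\mu<0$. Let
$k\le j\le l$ be the indices for which $\lambda_j(0)=\mu$, and let
$\varphi_k,\dots,\varphi_l$ be an orthonormal basis of
$E:=\ker(H_0-\mu)$.

Let us check that \emph{every $\varphi\in E$ has a continuous trace on
$\Sigma$}. Put $g_t(x):=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. Since
$|x-y|\ge|x'-y'|$ on each piece of $\Sigma$,
\begin{equation}\label{gauss}
\int_\Sigma g_t(x-y)\,dS(y)\le c\,t^{-1/2},\qquad x\in\Sigma,\ t>0\,.
\end{equation}
Thus the integral operator $K_t$ on $\Sigma$ with kernel $g_t(x-y)$
has norm at most $ct^{-1/2}$ in $C(\Sigma)$ and, by the Schur test, in
$L^2(\Sigma)$. Choose $\tau>0$ so small that
$K:=\beta\int_0^\tau e^{\mu t}K_t\,dt$ has norm less than one in both
spaces. Testing the equation $H_0\varphi=\mu\varphi$ with
$g_t(x-\cdot)$ and using $\partial_tg_t=\Delta g_t$, we get
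\[
-\partial_t\big[e^{\mu t}(g_t*\varphi)(x)\big]
=\beta e^{\mu t}(K_t\varphi)(x)\,,\qquad x\in\Sigma\,.
\]
Integrate this over $s<t<\tau$ and let $s\to0$. Since
$g_s*\varphi\to\varphi$ in $H^1$, and hence in $L^2(\Sigma)$, we
obtain $\varphi=h+K\varphi$ in $L^2(\Sigma)$ with the continuous
function $h:=e^{\mu\tau}g_\tau*\varphi$. Therefore
$\varphi|_\Sigma=\sum_{i\ge0}K^ih$, and this series of continuous
functions converges uniformly.

The Hermitian matrix
\[
C(\mu):=\big(\varphi_i(0)\overline{\varphi_j(0)}\,\big)_{k\le i,j\le l}
\]
is thus well defined. Denote its eigenvalues by
$s_k\le\cdots\le s_l$. The following is Theorem~1 of \cite{EY}, with
weaker smoothness and a slightly sharper remainder.

\begin{theorem}\label{main}
Suppose that (H.1)--(H.3) hold and $\mu\in\sigma_{\rm disc}(H_0)$.
Then for $k\le j\le l$,
\[
\lambda_j(\epsilon)=\mu+\beta\,|S_\epsilon|\,\big(s_j+o(1)\big)
\quad\mbox{as}\quad\epsilon\to0\,.
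\]
In particular, $\lambda_j(\epsilon)$ is an eigenvalue of $H_\epsilon$
for small $\epsilon$, and it equals
$\mu+\beta|S_\epsilon|s_j+o(\epsilon^{n-1})$.
\end{theorem}

The difficulty is that the perturbation is of order $|S_\epsilon|$ on
$E$, while on the whole form domain we have only the bound
(\ref{small}), whose square is too large to serve as a remainder.
Positivity allows us to use the larger bound as a \emph{relative}
error only.


\section{Proof of Theorem~\ref{main}}

Put $A:=H_0-\mu$ and
$\gamma:={\rm dist}(\mu,\sigma(H_0)\setminus\{\mu\})>0$. On
$H^1(\R^n)$ define
\[
a[u]:=\big\|\,|A|^{1/2}u\big\|^2,\qquad
b[u]:=q_\epsilon[u]-q_0[u]=\beta\int_{S_\epsilon}|u|^2\,dS\,.
\]
Let $B\ge0$ be the operator in $E$ with the form $b|_E$, and let
$\nu_k\le\cdots\le\nu_l$ be its eigenvalues. They tend to zero with
$\epsilon$ by (\ref{small}).

If $v\in H^1$ is orthogonal to $E$, the spectral theorem gives
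$\gamma\|v\|^2\le a[v]$ and $q_0[v]\le a[v]$. Hence (\ref{coerc}) and
(\ref{small}) yield
\[
b[v]\le\delta\,a[v]\,,\qquad \delta:=c\,|S_\epsilon|^{1/n}.
\]
Take $\epsilon$ so small that $\delta\le1/4$ and $\nu_l<\gamma/4$.
Split an arbitrary $u\in H^1$ as $u=\varphi+v$ with $\varphi\in E$ and
$v\perp E$. The Schwarz inequality for $b$, followed by
$2xy\le4x^2+\frac14y^2$, gives
\[
\big|b[u]-b[\varphi]\big|
\le2\sqrt{\delta\,b[\varphi]\,a[v]}+\delta\,a[v]
\le4\delta\,b[\varphi]+\tfrac12\,a[v]\,.
\]
Since $q_\epsilon[u]-\mu\|u\|^2=q_0[v]-\mu\|v\|^2+b[u]$, this means
that
\begin{equation}\label{bracket}
L_-\le H_\epsilon-\mu\le L_+\,,\qquad
L_\pm:=(1\pm4\delta)B\,\oplus\,
\big(A\pm\tfrac12|A|\big)\big|_{E^\perp}\,,
\end{equation}
in the sense of forms on $H^1(\R^n)$.

The spectra of $L_\pm$ can be read off. The functions
$x\mapsto x\pm\frac12|x|$ preserve the sign of $x$ and at most halve
its modulus. So the second block has, like $A$, exactly $k-1$ negative
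eigenvalues, and the rest of its spectrum lies in $[\gamma/2,\infty)$.
The eigenvalues of the first block lie in $[0,\gamma/2)$.
Consequently, for $k\le j\le l$ the $j$-th min-max value of $L_\pm$ is
$(1\pm4\delta)\nu_j$, and (\ref{bracket}) implies
\begin{equation}\label{twosided}
(1-4\delta)\,\nu_j\le\lambda_j(\epsilon)-\mu\le(1+4\delta)\,\nu_j\,.
\end{equation}

Finally, the $\nu_j$ are the eigenvalues of the matrix
\[
\Big(\beta\int_{S_\epsilon}\varphi_i\overline{\varphi_j}\,dS
\Big)_{k\le i,j\le l}=\beta\,|S_\epsilon|\,\big(C(\mu)+o(1)\big)\,,
\]
where we used (H.2) and the continuity of the traces at the origin.
The ordered eigenvalues of a Hermitian matrix depend continuously on
its entries, so $\nu_j=\beta|S_\epsilon|(s_j+o(1))$. As $\delta\to0$,
the theorem follows from (\ref{twosided}). \QED


\section{Perturbation of an infinite curve}

The second theorem of \cite{EY} follows in the same way. Let
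$\Lambda:\R\to\R^2$ be a $C^2$ curve with arc length parameter and
$\Lambda(0)=0$; we use the same letter for its image. Assume that
\begin{description}
\item{(H.4)} $\Lambda$ differs from a straight line;
\item{(H.5)} $|\Lambda(s)-\Lambda(s')|\ge c_0|s-s'|$ for some
$c_0\in(0,1)$ and all $s,s'\in\R$;
\item{(H.6)} for some $d>0$, $\rho>1/2$ and $w\in(0,1)$, whenever
$w<s/s'<1/w$ and $s\ne s'$,
\[
1-\frac{|\Lambda(s)-\Lambda(s')|}{|s-s'|}\le
d\,\big(1+|s+s'|^{2\rho}\big)^{-1/2}.
\]
\end{description}
Let $T_\epsilon$ be the operator defined as $H_\epsilon$ was, with
$\Sigma=\Lambda$ and $S_\epsilon=\Lambda((-\epsilon,\epsilon))$, and
let $\kappa_j(\epsilon)$ be its min-max values. We take the following
facts about the unperturbed operator from \cite{BEKS, EI}. The form
$\int_\Lambda|u|^2\,dS$ is bounded relative to $\|\nabla u\|^2$ with
relative bound zero, $\sigma_{\rm ess}(T_0)=[-\beta^2/4,\infty)$, and
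$\sigma_{\rm disc}(T_0)\ne\emptyset$.

\begin{theorem}\label{curve}
Suppose that (H.4)--(H.6) hold. Let
$\mu=\kappa_k(0)=\cdots=\kappa_l(0)$ be a discrete eigenvalue of $T_0$
with an orthonormal basis $\psi_k,\dots,\psi_l$ of its eigenspace.
Then the $\psi_j$ are continuous on $\Lambda$. If
$e_k\le\cdots\le e_l$ are the eigenvalues of the matrix
$(\psi_i(0)\overline{\psi_j(0)})_{k\le i,j\le l}$, then for
$k\le j\le l$,
\[
\kappa_j(\epsilon)=\mu+2\beta e_j\epsilon+o(\epsilon)
\quad\mbox{as}\quad\epsilon\to0\,,
\]
and $\kappa_j(\epsilon)$ is an eigenvalue of $T_\epsilon$ for small
$\epsilon$.
\end{theorem}

\noindent{\sl Proof.} The relative bound gives (\ref{coerc}).
Inequality (\ref{small}) involves only the compact arc
$\Lambda([-1,1])$, so it remains valid. By (H.5), the integral in
(\ref{gauss}) is at most $c_0^{-1}(4\pi t)^{-1/2}$. The continuity
argument therefore applies with $C(\Sigma)$ replaced by the bounded
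continuous functions on $\Lambda$; note that $h$ is bounded and
continuous, and that it belongs to $H^1(\R^2)$ and hence to
$L^2(\Lambda)$. Section~3 now applies unchanged, with
$|S_\epsilon|=2\epsilon$. Since $T_\epsilon\ge T_0$, we have
$\inf\sigma_{\rm ess}(T_\epsilon)\ge-\beta^2/4>\mu$, which gives the
last claim. \QED
\vspace{1em}

We close with two remarks. First, $C(\mu)$ has rank at most one, so
$s_l=\sum_{i=k}^l|\varphi_i(0)|^2$ and all the other $s_j$ vanish. The
estimate (\ref{twosided}) remains informative for those branches: it
gives $\lambda_j(\epsilon)-\mu=\nu_j(1+\mathcal{O}(|S_\epsilon|^{1/n}))$
for each $j$ separately, and it requires only $|S_\epsilon|\to0$.
Second, Theorem~\ref{main} answers, for Lipschitz surfaces, the
question about non-smooth supports raised in \cite{EY}. The method
does not cover supports of codimension two, where the interaction is
not a form perturbation of the Laplacian; for a gap in a curve in
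$\R^3$ the leading term is of order $\epsilon\ln\epsilon$ \cite{EK}.


\end{document}
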